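\documentclass[11pt, letterpaper]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[ruled,linesnumbered,noline,noend]{algorithm2e}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title{Minimum Spanning Forests in the Broadcast Congested Clique\\ in $O(\log^{2/3} n)$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a randomized algorithm that computes a minimum spanning forest in the broadcast congested clique, the model in which every vertex knows its incident edges and broadcasts one $O(\log n)$-bit message per round. The algorithm takes $O(\log^{2/3} n)$ rounds with high probability, and its output is always correct. It rests on a sampling theorem for graphs of small degree: the edges that a random sample fails to rule out are sparse in \emph{every} subgraph, so they can be removed through small cuts and recovered from short linear sketches.

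To our knowledge, this is the first algorithm in this model that finds a minimum spanning forest in $o(\log n)$ rounds, the bound given by Bor\r{u}vka's method. For connectivity, it improves the $O(\log n/\log\log n)$ bound of Jurdzi\'nski and Nowicki [DISC'17].

Each vertex sends $O(\log^{5/3} n)$ bits in total. In comparison, a single round requires $\Omega(\log^3 n)$ bits per vertex even for connectivity [Yu, SODA'21].
\end{abstract}

\section{Introduction}

This paper gives a faster algorithm for minimum spanning forests and connectivity in the \emph{broadcast congested clique}. The $n$ vertices of a weighted graph are the processors, and each of them initially knows only its incident edges. In every round, each vertex broadcasts one message of $O(\log n)$ bits, which all vertices receive. Our algorithm lets every vertex learn the minimum spanning forest within $O(\log^{2/3} n)$ rounds with high probability.\footnote{That is, with probability $1-O(n^{-\gamma})$, where the constant $\gamma$ can be chosen freely. Logarithms are binary.}

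The algorithm is Las Vegas. It ends with a one-round check that tells all vertices whether the forest is correct. It uses only private coins, and all local computation takes polynomial time.

Bor\r{u}vka's method solves the problem in $O(\log n)$ rounds. For the easier problem of finding an arbitrary spanning forest, Jurdzi\'nski and Nowicki~\cite{JN17,JN18a} reduced this to $O(\log n/\log\log n)$. To our knowledge, two questions have remained open since then. Can a minimum spanning forest be found in $o(\log n)$ rounds? Can connectivity be decided in $o(\log n/\log\log n)$ rounds? We answer both positively for randomized algorithms, and in both cases we lower the exponent of the logarithm. We do not prove a matching lower bound, and we do not improve the deterministic bounds.

The main idea comes from the decremental connectivity algorithm of Aamand, Karczmarz, \L\k{a}cki, Parotsidis, Rasmussen, and Thorup~\cite{AKLPRT}. They represent a graph by a random sample together with leftover edges that can be removed through \emph{small cuts}, because small cuts are cheap to identify with linear sketches. Section~\ref{sec:techniques} explains how we adapt this idea.

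\subsection{Connectivity and minimum spanning forests}

In the \emph{unicast} congested clique, a vertex may send a different message to each other vertex. There the complexity of minimum spanning forests is known: a line of work~\cite{LPPP05,HPPSS15,GP16} led to $O(1)$ rounds, first with randomization~\cite{JN18b} and then deterministically~\cite{Now21}. These algorithms collect $\Theta(n)$ edges at one processor and move work from busy vertices to idle ones. Under broadcast, an edge can be reported only by its two endpoints. One vertex may be the only exit from its component in each of $\Theta(\log n)$ Bor\r{u}vka phases, and the rest of the component cannot speak for it.

\paragraph{Lower bounds.}
Pai and Pemmaraju~\cite{PP20} proved $\Omega(\log n)$-round lower bounds for several versions of connectivity with one-bit messages. For $O(\log n)$-bit messages these bounds become constant. For a single round, messages of $\Omega(\log^3 n)$ bits are necessary, as shown by Nelson and Yu~\cite{NY19} for spanning forests and by Yu~\cite{Yu21} for connectivity. One-round protocols with zero or tiny error are studied in~\cite{RT25,RT26,HL26}.

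\paragraph{Other cases of sublogarithmic round complexity.}
Fewer rounds are known to suffice when the messages are longer or the graph is uniformly sparse. With shared randomness, the sketches of Ahn, Guha, and McGregor~\cite{AGM12} give a spanning forest in one round with $O(\log^3 n)$-bit messages. Simulating them with $O(\log n)$-bit messages takes $O(\log^2 n)$ rounds. Montealegre and Todinca~\cite{MT16} solve connectivity deterministically in $r$ rounds with $O(n^{1/r}\log n)$-bit messages. A graph of degeneracy $d$ can be learned completely from $O(d\log n)$ bits per vertex~\cite{BMNRST11,MT16}, and hence in $O(d)$ rounds.

\subsection{A sampling theorem for minimum spanning forests}

Assume that the edge weights are distinct. A set $H$ of edges \emph{settles} an edge $e$ if the endpoints of $e$ are joined by a path in $H$ whose edges all weigh at most $w(e)$. A settled edge outside $H$ is not in the minimum spanning forest. Karger, Klein, and Tarjan~\cite{KKT95} proved that a sample containing each edge independently with probability $p$ leaves at most $n/p$ unsettled edges in expectation.

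This bounds the \emph{average} number of unsettled edges per vertex. The number of rounds, however, is governed by the densest part of the graph. Call a graph \emph{$d$-sparse} if every vertex set $U$ spans at most $d|U|$ edges. We show that the unsettled edges are $d$-sparse for some $d=O(\log\Delta/p+\sqrt{\log n/p})$, where $\Delta\ge2$ bounds the maximum degree. Our algorithm first makes $\Delta$ small and then applies this theorem repeatedly.

\subsubsection{Results}

The previous best bound for connectivity is the following.

\begin{theorem}[Jurdzi\'nski and Nowicki~\cite{JN17,JN18a}]
A spanning forest can be computed deterministically in $O(\log n/\log\log n)$ rounds of the broadcast congested clique.
\end{theorem}

Our main result is faster and also handles weights.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
There is a Las Vegas algorithm in the broadcast congested clique that computes the minimum spanning forest of an $n$-vertex graph with $O(\log n)$-bit weights in $O(\log^{2/3}n)$ rounds with high probability. It uses private coins and polynomial local computation.
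\end{restatable}

Splitting each message into single bits gives $O(\log^{5/3}n)$ rounds in the one-bit model of~\cite{PP20}. The same simulation of~\cite{JN17} gives $O(\log^2 n/\log\log n)$ rounds. The sampling theorem behind our result is stated next. A \emph{$t$-wise independent $p$-sample} contains each edge with probability $p$, and any $t$ of these events are independent.

\begin{restatable}{theorem}{thmsampling}\label{thm:sampling}
Let $C\ge 64$ and $\sigma\ge1$, and let $L$ be a weighted graph on $n$ vertices with maximum degree at most $2^\sigma$. Suppose that $p\in(0,1]$ and $d\ge 1$ satisfy $pd\ge C\sigma$ and $pd^2\ge C\log n$. Let $H$ be a $\lceil pdn\rceil$-wise independent $p$-sample of $L$. With probability at least $1-64n^{1-C/16}$, the edges of $L$ not settled by $H$ form a $d$-sparse graph.
\end{restatable}

The same tools give a better bound for graphs of very small degree, and they apply to other connectivity problems.

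\begin{restatable}{theorem}{thmlow}\label{thm:low}
On graphs of maximum degree $\Delta\ge 2$, the minimum spanning forest can be computed by a Las Vegas algorithm in $O(\log\Delta\cdot(\log\Delta+\sqrt{\log n}))$ rounds with high probability. For $\Delta=\log^{O(1)}n$ this is $O(\sqrt{\log n}\log\log n)$.
\end{restatable}

\begin{restatable}{theorem}{thmapps}\label{thm:apps}
There are Las Vegas algorithms that, with high probability, find the connected components and decide bipartiteness in $O(\log^{2/3}n)$ rounds, and find all cuts with fewer than $c$ edges, represented by a subgraph known to all vertices, in $O(c\log^{2/3}n)$ rounds.
\end{restatable}

\subsection{Techniques}\label{sec:techniques}

Throughout the algorithm, vertices announce edges. An edge is \emph{live} until the announced edges settle it. The goal is to reach a state with no live edges. Halving the \emph{number} of live edges in each round would take $\Theta(\log n)$ rounds, so we need other measures of progress.

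\subsubsection{The construction of Jurdzi\'nski and Nowicki}

The algorithm of~\cite{JN17,JN18a} puts a vertex aside once it sees fewer than $s$ other components. Roughly, the remaining vertices see enough components to reduce their number by a factor $s$ in $O(1)$ rounds. At the end, every vertex that was put aside lists its up to $s$ edges. The cost is $O(\log n/\log s+s)$, and the best choice of $s$ gives $O(\log n/\log\log n)$.

There are two obstacles. First, the final listing forces $s$ to be less than $\log n$. Second, the merging step chooses edges regardless of their weights, so it does not find a minimum spanning forest.

\subsubsection{A sample and small cuts}

Aamand et al.~\cite{AKLPRT} face a related problem. Their sketches can recover a cut only if it is small, whereas the sampling lemma of~\cite{KKT95} gives only an average bound. They show that two components of a sample can be joined by $\Omega(n^{1/3})$ unsampled edges. Their solution alternates between pruning small boundaries, drawing a fresh sample, and contracting. After $O(\log n)$ such layers, all edges between components of the sample have been removed through small cuts.

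We cannot afford $O(\log n)$ layers, since each would take a round. However, they also note that their bad example has small degrees and can be taken apart one vertex at a time. Theorem~\ref{thm:sampling} turns this observation into a general statement. If the degrees are at most $2^\sigma$, then after a \emph{single} sample the live edges can be removed one vertex at a time through cuts of size about $\sigma/p$.

We use this to halve the cut size repeatedly. Suppose that the live graph is $2d$-sparse, and sample it with probability about $\sigma/d$. The sample can itself be removed through small cuts, so all vertices can learn it from short sketches. Once it is announced, the live graph is $d$-sparse. For $\sigma\approx\log^{1/3}n$, we need $\sigma$ such steps, costing $O(\sigma)$ rounds each on average. This replaces the listing cost $s$ above by $\log^2 s$, where $s=2^\sigma$.

The proofs use a union bound over connected vertex sets, as in Beck's algorithmic local lemma~\cite{Beck91} and the shattering method~\cite{BEPS16}. The sketches are those of~\cite{BMNRST11,MT16}, extended to carry weights.

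\subsubsection{Reducing the degrees}

It remains to bring the maximum live degree down to $2^\sigma$. Here we alternate between pruning and sampling as in~\cite{AKLPRT}. We prune the edges whose endpoints both have small degree. Each vertex then announces its lightest edge to one of a few \emph{centers}, a device familiar from distance oracles and spanners~\cite{TZ05,BS07}. A sample now only has to connect the centers, so it leaves very few live edges. Related bounds for unweighted graphs are known for $k$-out sampling~\cite{HKTZZ19,CC26}.

With suitable thresholds, the maximum degree drops from $x^9$ to $x^8$ in $O(\log n/\log x)$ rounds. These costs form a geometric series, so reaching degree $2^\sigma$ takes $O(\log n/\sigma)$ rounds. The total is $O(\log n/\sigma+\sigma^2)=O(\log^{2/3}n)$.

\subsubsection{Final self-check}

Like the algorithm of~\cite{AKLPRT}, ours can verify its own run. Only true edges are ever announced, and both endpoints of an edge know whether it is live. One bit from each vertex therefore reveals whether any live edge remains.

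\section{Preliminaries}

\paragraph{The model.}
The input is a simple undirected graph $G=(V,E)$ with $V=\{1,\dots,n\}$ and positive integer weights bounded by a polynomial in $n$. Each vertex knows $n$, its neighbors, and the weights of its edges. We make the weights distinct by appending the names of the endpoints, so the minimum spanning forest is unique. A \emph{word} has $O(\log n)$ bits, and each vertex broadcasts one word per round. We assume that $n$ exceeds a large constant, since otherwise Bor\r{u}vka's method takes $O(1)$ rounds.

\paragraph{Graphs.}
We identify a subgraph with its set of edges, and write $H[U]$ for the edges of $H$ with both endpoints in $U$. A subgraph is \emph{locally known} if every vertex knows which of its edges belong to it.

If $U$ spans more than $d|U|$ edges of $H$, then so does the vertex set of some connected component of $(U,H[U])$, relative to its own size. Since $G$ is simple, such a set has more than $2d$ vertices. We use these two facts without further comment.

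\paragraph{Live edges.}
An edge is \emph{announced} once all vertices know it and its weight.

\begin{definition}
Let $A$ be the set of announced edges. An edge of $G$ is \emph{live} if it is not settled by $A$. The \emph{live graph} consists of all live edges.
\end{definition}

The live graph is locally known, contains no announced edge, and only shrinks over time. We will use the standard fact that an edge set and its minimum spanning forest settle the same edges.

\paragraph{Tail bound.}
We need one bound for limited independence.

\begin{theorem}[Bellare and Rompel~\cite{BR94}]\label{thm:br}
Let $t\ge4$ be even. Let $X$ be a sum of $t$-wise independent random variables with values in $[0,1]$, and let $\mu=\E[X]$. For every $a>0$,
\[
\Pr[\,|X-\mu|\ge a\,]\le 8\left(\frac{t\mu+t^2}{a^2}\right)^{t/2}.
\]
\end{theorem}

\section{Some Useful Properties of Live Edges}

The first two lemmas are standard. Their proofs are in Section~\ref{sec:omitted}.

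\begin{restatable}{lemma}{lemdone}\label{lem:done}
If no edge is live, then the minimum spanning forest of the announced edges is the minimum spanning forest of $G$.
\end{restatable}

\begin{restatable}{lemma}{lemcount}\label{lem:count}
Let $L$ be a graph on $n$ vertices with maximum degree at most $2^\sigma$, where $\sigma\ge1$. At most $n2^{2\sigma u}$ sets of $u$ vertices induce a connected subgraph of $L$. For every set $U$ of $u$ vertices, $L[U]$ contains at most $2^{2\sigma u}$ forests.
\end{restatable}

The next lemma adapts the argument of~\cite{KKT95} in two ways. Each vertex announces only one edge, and the bound depends on the number of centers rather than on $n$.

\begin{lemma}\label{lem:centers}
Let $Y$ be a set of edges, each owned by one of its endpoints, such that every vertex owns at most $D$ edges. Let $X\subseteq Y$ and $Z\subseteq V$. Suppose that for every $e\in X$, each endpoint of $e$ is joined to $Z$ by a possibly empty path of announced edges of weight at most $w(e)$.

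Mark every edge of $Y$ independently with probability $p$, and let every vertex announce the lightest marked edge it owns, if there is one. Afterwards, the expected number of live edges in $X$ is at most $|Z|/p+pD|X|$.
\end{lemma}

\begin{proof}
Let $A$ be the set of edges announced beforehand, and let $S$ be the set of edges announced in this step. Consider an edge $e\in X$. Call it \emph{blocked} if its owner marks a lighter edge that it owns. This has probability at most $pD$. Let $B_e$ consist of the edges of $A$ of weight at most $w(e)$ and the edges of $S$ lighter than $e$. Call $e$ \emph{exposed} if it is not blocked and its endpoints lie in different components of $(V,B_e)$. Every edge of $X$ that is live afterwards is blocked or exposed.

Whether $e$ is exposed depends only on the marks of lighter edges. Hence, conditioned on being exposed, $e$ is marked with probability $p$, and it then belongs to $S$.

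Now insert the edges of $A\cup S$ into the empty graph on $V$ in order of increasing weight. The number of components that meet $Z$ starts at $|Z|$ and never increases. An exposed edge $e\in S$ is not in $A$, so it is inserted into the graph $(V,B_e)$. It joins two different components, and by assumption both of them meet $Z$. Thus $S$ contains at most $|Z|$ exposed edges. It follows that the expected number of exposed edges is at most $|Z|/p$.
\end{proof}

\section{The New Certificate}

A sample and the edges it leaves unsettled together contain the minimum spanning forest, so they form a certificate for it. This section shows that both parts of the certificate are sparse in every subgraph. We begin with the unsettled edges.

\thmsampling*

\begin{proof}
For a vertex set $U$ and a forest $F\subseteq L[U]$, let $\Lambda(U,F)$ be the set of edges of $L[U]$ not settled by $F$. This set does not depend on $H$. Call $(U,F)$ a \emph{candidate} if $U$ is connected in $L$ and $|\Lambda(U,F)|>d|U|$. Every candidate has $|U|>d$.

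Suppose that the edges not settled by $H$ do not form a $d$-sparse graph. Then some set $U$ that is connected in $L$ spans more than $d|U|$ of them. Let $F$ be the minimum spanning forest of $H[U]$. Since $F\subseteq H$, none of these edges is settled by $F$, so $(U,F)$ is a candidate. Moreover, $F$ settles every edge of $H[U]$, so $\Lambda(U,F)\cap H=\emptyset$. It therefore suffices to show that $H$ is likely to meet $\Lambda(U,F)$ for every candidate.

Fix a candidate with $|U|=u$. The variable $X=|\Lambda(U,F)\cap H|$ has mean $\mu>pdu$. Let $t$ be the largest even integer not exceeding $pdu/8$. Since $pd\ge64$, we have $t\ge8$. We also have $t\le\mu/8$ and $t\le pdn$. Theorem~\ref{thm:br} with $a=\mu$ gives
\[
\Pr[X=0]\le 8\,(9/64)^{t/2}\le 8\cdot2^{-t}\le 32\cdot 2^{-pdu/8}.
\]
By Lemma~\ref{lem:count} and $pd\ge 64\sigma$, the number of candidates with $|U|=u$ is at most $n2^{4\sigma u}\le n2^{pdu/16}$. The probability that $H$ misses some candidate is thus at most
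\[
\sum_{u>d}32n\,2^{-pdu/16}\le 64n\,2^{-pd^2/16}\le 64n^{1-C/16}.\qedhere
\]
\end{proof}

Next we consider the sample itself. Small vertex sets need separate treatment, because their number is large compared with the number of edges they span. The parameter $j$ below marks the border between small and large sets.

\begin{lemma}\label{lem:sample}
Let $C\ge64$ and $\sigma\ge1$, and let $L$ be a $d$-sparse graph on $n$ vertices with maximum degree at most $2^\sigma$. Let $p\in(0,1]$, and let $K$ and $j$ be positive integers with
\[
K\ge 8pd,\qquad K\ge C\sigma,\qquad Kd\ge 2^jC\log n,\qquad jK^2\ge C\log n.
\]
Then a $Kn$-wise independent $p$-sample $H$ of $L$ is $K$-sparse with probability at least $1-n^{1-C/2}$.
\end{lemma}

\begin{proof}
If $H$ is not $K$-sparse, then some set $U$ of $u>K$ vertices is connected in $L$ and spans at least $Ku$ edges of $H$. Fix such a set $U$ and let $M=|L[U]|$. Any $Ku$ given edges are all sampled with probability $p^{Ku}$. Writing $\mathrm{e}$ for Euler's number, we get
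\[
q_U:=\Pr[\,|H[U]|\ge Ku\,]\le\binom{M}{Ku}p^{Ku}\le\left(\frac{\mathrm{e}\,pM}{Ku}\right)^{Ku}.
\]

If $u\ge d/2^j$, we use $M\le du$. The base of the power is at most $\mathrm{e}/8<1/2$, so $q_U\le2^{-Ku}$. In this case $Ku\ge Kd/2^j\ge C\log n$.

If $u<d/2^j$, we use $M\le u^2\le ud/2^j$. The base is at most $2^{-j}$, so $q_U\le 2^{-jKu}$. In this case $jKu\ge jK^2\ge C\log n$.

In both cases the exponent is also at least $Ku\ge C\sigma u$. Hence $q_U\le n^{-C/2}2^{-C\sigma u/2}$. By Lemma~\ref{lem:count}, the total failure probability is at most
\[
\sum_{u\ge1}n2^{2\sigma u}\cdot n^{-C/2}2^{-C\sigma u/2}\le n^{1-C/2}.\qedhere
\]
\end{proof}

\section{Computing the Certificate}

Fix the constant $\gamma\ge1$ in the desired error probability. From now on, $C$ is a power of two with $C\ge16(\gamma+3)$. In particular, $C\ge 64$.

\subsection{Supporting procedures}

We use two routines. Both are essentially known; see~\cite{WC81} for the first and~\cite{BMNRST11,MT16} for the second. We prove the versions we need in Section~\ref{sec:omitted}.

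\paragraph{Drawing a sample.}
The endpoints of each edge must agree on whether it is sampled. The vertices achieve this by pooling their private coins.

\begin{restatable}{lemma}{lemdraw}\label{lem:draw}
Let $L$ be locally known, let $K$ be a positive integer, and let $p\in[n^{-2},1]$ be a power of two. In $K$ rounds, the vertices can draw a locally known $Kn$-wise independent $p$-sample of $L$.
\end{restatable}

\paragraph{Recovering a graph through small cuts.}
A sparse graph can be learned even though no vertex knows in which order it should be taken apart.

\begin{restatable}{lemma}{lemrecover}\label{lem:recover}
Let $H\subseteq G$ be locally known, and let $K$ be a positive integer. There is a deterministic $O(K)$-round procedure $\textsc{Recover}(H,K)$ that announces only edges of $H$, and announces all of them if $H$ is $K$-sparse.
\end{restatable}

\subsection{Graphs of small degree}

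We first describe one halving step.

\begin{lemma}\label{lem:halve}
Suppose that the live graph is $2d$-sparse and has maximum degree at most $2^\sigma$, where $\sigma\ge1$. Let $k$ and $d$ be powers of two, and let $K$ and $j$ be positive integers, such that
\[
C\sigma\le k\le d\le n^2,\qquad kd\ge C\log n,\qquad K\ge16k,\qquad Kd\ge2^{j-1}C\log n,\qquad jK^2\ge C\log n.
\]
There is an $O(K)$-round procedure after which the live graph is $d$-sparse with probability $1-O(n^{-\gamma-2})$.
\end{lemma}

\begin{proof}
Let $L$ be the live graph and let $p=k/d$. Draw a $Kn$-wise independent $p$-sample $H$ of $L$ by Lemma~\ref{lem:draw}, and run $\textsc{Recover}(H,K)$.

Lemma~\ref{lem:sample} applies with $2d$ in place of $d$, since $8p\cdot2d=16k\le K$. So $H$ is $K$-sparse, and is therefore announced completely, except with probability $n^{1-C/2}$.

Theorem~\ref{thm:sampling} also applies, since $pd=k\ge C\sigma$, $pd^2=kd\ge C\log n$, and $pdn\le Kn$. So the edges of $L$ not settled by $H$ form a $d$-sparse graph, except with probability $64n^{1-C/16}$. If $H$ is announced, this graph contains all remaining live edges. Both failure probabilities are $O(n^{-\gamma-2})$ by the choice of $C$.
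\end{proof}

Let $\sigma^*$ be the least power of two with $(\sigma^*)^3\ge\log n$. Thus $\sigma^*=\Theta(\log^{1/3}n)$.

\begin{lemma}\label{lem:finish}
Suppose that the live graph has maximum degree at most $2^{\sigma^*}$. There is an $O(\log^{2/3}n)$-round procedure after which no edge is live with probability $1-O(n^{-\gamma})$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma^*$ and let $k=C\sigma$. For $j=\sigma,\sigma-1,\dots,1$, apply Lemma~\ref{lem:halve} with this value of $j$ and with
\[
d=2^{j-1}\sigma^2,\qquad K=K_j:=\left\lceil16k\sqrt{\sigma/j}\,\right\rceil.
\]
We check the conditions. For large $n$ we have $\sigma\ge C$ and $2^\sigma\sigma^2\le n^2$, so $k\le d\le n^2$. Since $j\le\sigma$, we have $K_j\ge16k$. Finally,
\[
K_jd\ge kd=2^{j-1}C\sigma^3\ge2^{j-1}C\log n
\qquad\text{and}\qquad
jK_j^2\ge k^2\sigma\ge C\log n.
\]

Initially the live graph is $2^\sigma\sigma^2$-sparse, by the degree bound. If all steps succeed, then by induction it is $2^j\sigma^2$-sparse before step $j$, and $\sigma^2$-sparse after the last step. We then run $\textsc{Recover}$ on the live graph with $K=\sigma^2$, which announces all of it.

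Some step fails with probability $O(\sigma n^{-\gamma-2})$. The number of rounds is
\[
O\Big(\sigma^2+\sum_{j=1}^{\sigma}K_j\Big)
=O\Big(\sigma^2+\sigma^{3/2}\sum_{j=1}^{\sigma}j^{-1/2}\Big)
=O(\sigma^2).\qedhere
\]
\end{proof}

\subsection{Reducing the degrees}

We now show how to lower the maximum degree of the live graph from $x^9$ to $x^8$, where $x\ge64$ is a power of two. The procedure keeps a working set $W$, which starts as the live graph, and a set $P$ of pruned edges, which starts empty. Every live edge always belongs to $W\cup P$. We repeat the step in Algorithm~\ref{alg:step}.

\begin{algorithm}[ht]
Every vertex broadcasts its degree in $W$. It is \emph{small} if this degree is at most $x^6$, and \emph{large} if it exceeds $x^8$\;
Move every edge without a large endpoint from $W$ to $P$. Split the rest of $W$ into $W_1$, the edges with no small endpoint, and $W_2$, the edges between a small and a large vertex\;
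Every vertex that is not small becomes a \emph{center} with probability $x^{-5}$, independently, and broadcasts whether it is one\;
Every vertex that is not small announces its lightest edge of $W_1$ leading to a center. Every small vertex announces its lightest edge of $W_2$\label{line:attach}\;
Each edge of $W_1$ is owned by its endpoint with the smaller name, and each edge of $W_2$ by its small endpoint. Owners mark their edges independently, with probability $x^{-10}$ in $W_1$ and $x^{-7}$ in $W_2$. Every vertex announces the lightest edge it has marked\label{line:sample}\;
Remove from $W$ the edges that are no longer live\;
\caption{One step of pruning and sampling. A vertex that has no edge of the required kind announces nothing.}\label{alg:step}
\end{algorithm}

A step takes four rounds, and the sets $W$, $W_1$, $W_2$, and $P$ stay locally known.

\begin{lemma}\label{lem:step}
Suppose that $W$ has $m$ edges and maximum degree at most $x^9$ at the start of a step. Then the expected size of $W$ after the step is at most $7m/x$.
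\end{lemma}

\begin{proof}
At most $2m/x^6$ vertices are not small, and at most $2m/x^8$ are large. We treat $W_1$ and $W_2$ separately. Announcements made for one set can only help the other.

Say that an edge $e\in W_1$ is \emph{covered at} its endpoint $v$ if some edge of $W_1$ of weight at most $w(e)$ leads from $v$ to a center. The $i$ lightest edges of $W_1$ at $v$ lead to $i$ distinct vertices, none of them small. So the $i$-th lightest is not covered at $v$ with probability $(1-x^{-5})^i$. These probabilities sum to at most $x^5$. Hence the expected number of edges of $W_1$ that are not covered at both endpoints is at most $x^5\cdot2m/x^6=2m/x$.

Now condition on the set $Z$ of centers, and let $X$ be the set of edges of $W_1$ covered at both endpoints. After line~\ref{line:attach}, each endpoint of each $e\in X$ is joined to $Z$ by an announced edge of weight at most $w(e)$. Apply Lemma~\ref{lem:centers} to line~\ref{line:sample} with $Y=W_1$, $D=x^9$, and $p=x^{-10}$. In expectation, at most $x^{10}|Z|+|W_1|/x$ edges of $X$ stay live. Since $\E[|Z|]\le2m/x^{11}$, the expected number of edges of $W_1$ that stay live is at most $4m/x+|W_1|/x$.

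For $W_2$, let $Z$ be the set of large vertices. One endpoint of each $e\in W_2$ lies in $Z$. After line~\ref{line:attach}, the other is joined to $Z$ by an announced edge of weight at most $w(e)$. Lemma~\ref{lem:centers} with $X=Y=W_2$, $D=x^6$, and $p=x^{-7}$ shows that in expectation at most $x^7\cdot2m/x^8+|W_2|/x$ edges of $W_2$ stay live.

Adding the two bounds and using $|W_1|+|W_2|\le m$ gives $7m/x$.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $x$ be a power of two with $64\le x\le n$, and suppose that the live graph has maximum degree at most $x^9$. There is an $O(\log n/\log x)$-round procedure after which its maximum degree is at most $x^8$ with probability at least $1-n^{-\gamma-1}$.
\end{lemma}

\begin{proof}
Run $T=\lceil2(\gamma+3)\log n/\log x\rceil$ steps. Since $W$ only shrinks, Lemma~\ref{lem:step} applies to each of them. As $7/x\le x^{-1/2}$, the expected final size of $W$ is at most $n^2x^{-T/2}\le n^{-\gamma-1}$. By Markov's inequality, $W$ ends up empty with probability at least $1-n^{-\gamma-1}$. In that case all live edges belong to $P$.

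An edge at a vertex $v$ enters $P$ only in a step in which $v$ is not large. At the start of the first such step, $v$ has at most $x^8$ edges in $W$. These include all edges at $v$ that ever enter $P$. So $P$ has maximum degree at most $x^8$.
\end{proof}

\section{Minimum Spanning Forests and Connectivity}

We can now put the two parts together.

\thmmain*

\begin{proof}
We maintain an integer $t$ such that the live graph has maximum degree at most $2^t$, provided that no procedure has failed. Initially $t=\lceil\log n\rceil$. While $t>\sigma^*$, we apply Lemma~\ref{lem:degree} with $x=2^{\lceil t/9\rceil}$ and replace $t$ by $8\lceil t/9\rceil$.

For large $n$, the condition $t>\sigma^*$ ensures that $x\ge64$ and that $t$ drops to at most $0.95t$. An application takes $O(\log n/t)$ rounds. These costs grow geometrically, so their sum is $O(\log n/\sigma^*)=O(\log^{2/3}n)$. There are $O(\log\log n)$ applications, and all succeed with probability $1-O(n^{-\gamma})$.

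Next we run the procedure of Lemma~\ref{lem:finish}, which takes $O(\log^{2/3}n)$ rounds. With probability $1-O(n^{-\gamma})$, no live edge remains.

Finally, each vertex broadcasts whether it has a live edge. If none does, all vertices output the minimum spanning forest of the announced edges, which is correct by Lemma~\ref{lem:done}. Otherwise they run Bor\r{u}vka's method on $G$. Every procedure above runs for a fixed number of rounds and announces only edges of $G$, even when an earlier one has failed. Hence the output is always correct.

The local work consists of finding minimum spanning forests, evaluating polynomials, and the decoding in Lemma~\ref{lem:recover}. All of it takes polynomial time.
\end{proof}

For graphs of small degree we skip the degree reduction and choose different parameters.

\thmlow*

\begin{proof}
The vertices learn $\Delta$ in one round. Let $\sigma=\lceil\log\Delta\rceil$, and let $k$ be the least power of two with $k\ge C(\sigma+\sqrt{\log n})$. The live graph is initially $2^\sigma$-sparse. For each power of two $d$ from $2^{\sigma-1}$ down to $k$, apply Lemma~\ref{lem:halve} with $j=1$ and $K=16k$. If $2^{\sigma-1}<k$, there are no such steps. The conditions of the lemma hold because $d\ge k$ and $k^2\ge C\log n$.

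With high probability the live graph is now $k$-sparse, and $\textsc{Recover}$ announces it in $O(k)$ rounds. The total is $O(\sigma k)$ rounds. We end with the same check as in Theorem~\ref{thm:main}.
\end{proof}

\thmapps*

\begin{proof}
A spanning forest known to all vertices gives the connected components. To decide bipartiteness, the vertices 2-color this forest in a fixed way. Each then reports whether it has a neighbor of its own color.

For small cuts we use the certificate of Nagamochi and Ibaraki~\cite{NI92}; we may assume $c\le n$. For $i=1,\dots,c$, compute a spanning forest $F_i$ of $G\setminus(F_1\cup\dots\cup F_{i-1})$. Each $F_i$ contains an edge of every cut that is not already contained in $F_1\cup\dots\cup F_{i-1}$. So $F_1\cup\dots\cup F_c$ contains all edges of each cut with fewer than $c$ edges, and at least $c$ edges of every other cut. It therefore has the same cuts of size less than $c$ as $G$. The round bound follows from Theorem~\ref{thm:main}, applied with $\gamma+1$ in place of $\gamma$.
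\end{proof}

\section{Omitted Proofs}\label{sec:omitted}

\lemdone*
\begin{proof}
Let $A$ be the set of announced edges. An edge outside $A$ that is settled by $A$ is the heaviest edge of a cycle in $G$. So it is not in the minimum spanning forest of $G$. Hence that forest is contained in $A$, and it is then also the minimum spanning forest of $A$.
\end{proof}

\lemcount*
\begin{proof}
Traversing a spanning tree shows that a connected set of $u$ vertices is the vertex set of a walk with $2(u-1)$ steps. There are at most $n2^{2\sigma(u-1)}$ such walks. A forest in $L[U]$ can be described by rooting its trees and recording the parent of each vertex, if any. This gives at most $(2^\sigma+1)^u\le2^{2\sigma u}$ descriptions.
\end{proof}

For the last two proofs, fix a field $\F$ with $2^b$ elements, where $b=O(\log n)$ and $2^b$ exceeds both $n^2$ and the largest weight. We represent vertices by distinct nonzero elements of $\F$, and do the same for vertex pairs and for weights.

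\lemdraw*
\begin{proof}
Each vertex broadcasts $K$ independent uniform elements of $\F$. These $Kn$ elements are the coefficients of a uniformly random polynomial $h$ of degree less than $Kn$. The values of $h$ at any $Kn$ distinct points are independent and uniform. An edge $e\in L$ is sampled if $h(e)$ lies in a fixed subset of $\F$ of size $p2^b$. Both endpoints can evaluate this condition.
\end{proof}

\lemrecover*
\begin{proof}
Each vertex $v$ broadcasts its degree in $H$ and the $4K$ field elements
\[
s_v(i)=\sum_{u:\,uv\in H}w(uv)\,u^i,\qquad i=0,\dots,4K-1.
\]
All vertices then carry out the same local computation. They maintain the degrees and the sums for the graph $H'$ of edges not yet recovered, starting with $H'=H$.

Suppose that some vertex $v$ has degree between $1$ and $2K$ in $H'$. Its sums are linear measurements of the vector that holds $w(uv)$ at position $u$ for each $uv\in H'$, and zero elsewhere. Two distinct vectors with at most $2K$ nonzero entries each differ in at most $4K$ positions. Any $4K$ or fewer columns of a Vandermonde matrix with $4K$ rows and distinct nodes are linearly independent. Hence the sums determine the edges of $H'$ at $v$ and their weights. Finding them is syndrome decoding of a Reed--Solomon code, which takes polynomial time~\cite{Massey69}. We remove these edges from $H'$ and update the degrees and sums of their endpoints. The degrees are known exactly, so only true edges are ever recovered.

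The computation stops when every vertex has degree $0$ or more than $2K$ in $H'$. If $H'$ is not empty at that point, then its set $U$ of non-isolated vertices spans more than $K|U|$ edges. This cannot happen when $H$ is $K$-sparse.
\end{proof}

\end{document}
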